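\documentclass{amsart}
\usepackage{amsmath, amssymb}
\title{Face Vectors of Flag Complexes by Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\link}[2]{\operatorname{lk}_{#1}(#2)}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Frohmader's theorem that
every flag complex has the face vector of a balanced complex. The
Frankl-F\"uredi-Kalai theorem, on which the original proof depends,
is not assumed and follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the result and what is simpler about our proof,
leaving most definitions to Sections 2 and 3.

A flag complex is the complex of cliques of a graph. The
Kruskal-Katona theorem \cite{kruskal, katona} determines the face
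vectors of arbitrary simplicial complexes, and the theorem of Frankl,
F\"uredi, and Kalai \cite{ffk} determines those of $r$-colorable
complexes. A graph with no clique on $r+1$ vertices may need far more
than $r$ colors. Nevertheless, Kalai (see \cite[p.~100]{stanley}) and
Eckhoff \cite{eckhoff88} conjectured that its cliques obey the bounds
for $r$-colorable complexes, and Frohmader \cite{frohmader} proved
this.

\begin{theorem}[Frohmader]\label{main}
Every flag complex has the same face vector as some balanced complex.
\end{theorem}

Frohmader's proof is the only earlier one we know. It is a double
induction on the size and the number of cliques, and it calls on the
Frankl-F\"uredi-Kalai theorem both in the inductive step and to
assemble the final complex. That theorem needs a substantial proof of
its own.

Our proof is one induction, on $r$, and quotes no outside result. In
place of all the $k$-cliques of a graph, we consider an arbitrary
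family of $k$-cliques and its shadow. This setting includes both flag
complexes and colored complexes, and in it Frohmader's construction and
the usual compression along a color are the same operation
(Lemma~\ref{compress}). We apply the operation once to make the family
colored, and again to put its links in order. An exchange argument then
finishes the proof. Neither canonical representations of integers nor
clique numbers of Tur\'an graphs are needed. A reader who prefers to
quote the Frankl-F\"uredi-Kalai theorem can skip Steps 2--4 in
Section~4, and is left with a proof of a few paragraphs.

Section 2 fixes notation. Section 3 describes the colored rev-lex order
and the earlier work on it. The proof is in Section 4.

\section{Preliminaries on complexes and shadows}

All graphs, complexes, and families of sets are finite. We write
$[n]=\{1,\dots,n\}$, and abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$
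to $A+v$ and $A-v$.

A \textit{simplicial complex} $C$ is a family of sets, called
\textit{faces}, that is closed under taking subsets. As in
\cite{frohmader}, a \textit{$k$-face} or \textit{$k$-clique} is one with
$k$ vertices, $c_k(C)$ is the number of $k$-faces, and
$(c_0(C),c_1(C),\dots)$ is the \textit{face vector}. The \textit{graph}
of $C$ has the $2$-faces as its edges. Every face is a clique of this
graph.

\begin{definition}
A complex is \textit{flag} if every clique of its graph is a face, and
\textit{$r$-colorable} if its graph is $r$-colorable. It is
\textit{balanced} if it is $r$-colorable, where $r$ is the number of
vertices in a largest face.
\end{definition}

\begin{definition}
Let $F$ be a family of $k$-sets. Its \textit{shadow} and the
\textit{link} of a vertex $v$ are
$$\partial F=\{A-a : a\in A\in F\},\qquad
\link{F}{v}=\{A-v : v\in A\in F\}.$$
If no member of $F$ contains $v$, we put $v*F=\{A+v : A\in F\}$.
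\end{definition}

\section{The rev-lex order and the Frankl-F\"uredi-Kalai theorem}

Fix $r\ge1$. The \textit{color} of a positive integer is its residue
modulo $r$.

\begin{definition}
A finite set of positive integers is \textit{$r$-permissible}, or just
\textit{permissible}, if its elements have distinct colors. The
\textit{weight} of a set $A$ is $\sum_{a\in A}2^a$, and the weight of a
family is the sum of the weights of its members. The \textit{rev-lex
order} lists sets by increasing weight.
\end{definition}

\begin{definition}
The \textit{segment} $I^r_k(m)$ consists of the first $m$ permissible
$k$-sets in rev-lex order. For a color $\gamma$, a
\textit{$\gamma$-free segment} is defined in the same way, using only
the permissible $k$-sets with no element of color $\gamma$.
\end{definition}

There are infinitely many permissible $k$-sets if $1\le k\le r$, and
there is one if $k=0$. So $I^r_k(m)$ exists whenever some graph with no
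$(r+1)$-clique has at least $m$ $k$-cliques. Let $P_k(n)$ be the family
of all permissible $k$-subsets of $[n]$. We use three immediate
consequences of the definitions.

\begin{enumerate}
\item[(a)] The segments of $k$-sets are nested, and each is the unique
lightest family of permissible $k$-sets of its size. The same holds for
$\gamma$-free segments among the sets avoiding $\gamma$.
\item[(b)] Let $r\ge2$. If we delete the integers of color $\gamma$ and
renumber the rest in increasing order, the other colors become the
residue classes modulo $r-1$. The $\gamma$-free segments then become
the segments $I^{r-1}_k(m)$.
\item[(c)] Let $n$ have color $\gamma$, and let $J$ be a $\gamma$-free
segment of $(k-1)$-sets, all contained in $[n-1]$. Then
$P_k(n-1)\cup(n*J)$ is a segment, since the rev-lex order compares
largest elements first.
\end{enumerate}

The following theorem is stated for comparison only. We will obtain it
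as a special case of Lemma~\ref{shadow}.

\begin{theorem}[Frankl-F\"uredi-Kalai]\label{ffk}
If $k\ge1$ and $F$ is a family of $r$-permissible $k$-sets, then
$\partial I^r_k(|F|)\subseteq I^r_{k-1}(|\partial F|)$.
\end{theorem}

For large $r$ this is the Kruskal-Katona theorem. Chong
\cite[Section 7]{chong} notes that one claim in the original proof
\cite{ffk} is incorrect, and that London \cite{london} gave a different,
correct proof. Generalizations are due to Engel
\cite[Chapter 8]{engel}, Mermin and Murai \cite{mm}, and Chong
\cite{chong}. The case $k=r$ is also treated by Lev and Rudnev
\cite{lr}, in terms of projections of subsets of a grid.

The plan of compressing in each direction and then examining the
compressed families goes back to Clements and Lindstr\"om \cite{cl}.
In the colored setting, Chong \cite[Sections 4 and 5]{chong} compresses
along each color and then improves a compressed family without
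enlarging its shadow. Steps 2--4 below follow this plan, and we make no
claim to it.

\section{Proof of the Kalai-Eckhoff conjecture}

As in \cite{frohmader}, we first compare two consecutive face numbers.
For vertices and edges, the comparison is Tur\'an's theorem
\cite{turan}. Other cases preceding Frohmader's work are due to Zykov
\cite{zykov} and Eckhoff \cite{eckhoff99, eckhoff04}. None of these
results is used here.

\begin{lemma}\label{shadow}
Let $r,k\ge1$, and let $F$ be a family of $k$-cliques of a graph $G$
with no $(r+1)$-clique. Then
$$\partial I^r_k(|F|)\subseteq I^r_{k-1}(|\partial F|).$$
\end{lemma}

The inductive step rests on the following operation. Let $r,k\ge2$, and
let $W=\{w_1,\dots,w_p\}$ be a set of vertices such that $G-W$ has no
$r$-clique. Sort the members of $F$ by their first vertex in $W$,
setting
\begin{align*}
F_0&=\{A\in F : A\cap W=\emptyset\},\\
F_i&=\{A-w_i : A\in F,\ A\cap\{w_1,\dots,w_i\}=\{w_i\}\}
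\qquad(1\le i\le p).
\end{align*}
Then $F_0$ consists of cliques of $G-W$, and for $i\ge1$ the family
$F_i$ consists of cliques in the neighborhood of $w_i$. None of these
graphs has an $r$-clique. Choose distinct positive integers
$x_1,\dots,x_p$ of one color $\gamma$. For $0\le i\le p$, let $J_i$ be
the $\gamma$-free segment with $|F_i|$ members, of the same cardinality
as the members of $F_i$; it exists by (b). The \textit{compression of
$F$ along $W$} is
$$F'=J_0\cup(x_1*J_1)\cup\dots\cup(x_p*J_p).$$
It is a family of $|F|$ permissible $k$-sets.

\begin{lemma}\label{compress}
Assume Lemma~\ref{shadow} for $r-1$. Let $D$ be the family of members of
$\partial F$ disjoint from $W$. If $|F_i|\le|D|$ for $1\le i\le p$, then
$|\partial F'|\le|\partial F|$.
\end{lemma}

\begin{proof}
By the assumption and (b), each $\partial J_i$ lies in the $\gamma$-free
segment with $|\partial F_i|$ members.

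For $i\ge1$, the members of $\partial F'$ containing $x_i$ form
$x_i*\partial J_i$, so there are at most $|\partial F_i|$ of them. The
other members form $\partial J_0\cup J_1\cup\dots\cup J_p$. Since
$\partial F_0\subseteq D$ and $|F_i|\le|D|$ for $i\ge1$, this union lies
in the $\gamma$-free segment with $|D|$ members. Therefore
$$|\partial F'|\le|D|+\sum_{i=1}^p|\partial F_i|\le|\partial F|,$$
where the last inequality holds because
$D,\ w_1*\partial F_1,\dots,w_p*\partial F_p$ are disjoint subfamilies
of $\partial F$.
\end{proof}

The choice of $W$ in Step 1 below, and the idea of rebuilding the
family from nested rev-lex links, are Frohmader's \cite{frohmader}.
Treating the non-neighbors of a vertex of largest degree as a color
class is also the idea of Erd\H{o}s's proof \cite{erdos} of Tur\'an's
theorem.

\begin{proof}[Proof of Lemma~\ref{shadow}]
We use induction on $r$, for all $k$ at once. The statement is trivial
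if $F$ is empty or $k=1$, and this covers $r=1$. So let $F$ be nonempty
and $2\le k\le r$.

\smallskip
\textit{Step 1: passing to a colored family.}
Let $v$ be a vertex lying in the most members of $F$, and let $W$
consist of $v$ and its non-neighbors. Then $G-W$ is the neighborhood of
$v$, so it has no $r$-clique. Also $\link{F}{v}\subseteq D$, which gives
$$|F_i|\le|\link{F}{w_i}|\le|\link{F}{v}|\le|D|\qquad(1\le i\le p).$$
By Lemma~\ref{compress}, there is a family $E$ of permissible $k$-sets
with $|E|=|F|$ and $|\partial E|\le|\partial F|$. Among all such
families choose $E$ of least weight, and let $n$ be the largest integer
occurring in it.

\smallskip
\textit{Step 2: the links of $E$ are segments.}
The members of $E$ are cliques of the graph on $[n]$ that joins integers
of different colors. Compress $E$ along the set $W$ of all integers of
a color $\gamma$ in $[n]$, taking $x_i=w_i$. Here
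$E_i=\link{E}{w_i}\subseteq D$ for $i\ge1$, so Lemma~\ref{compress}
gives $|\partial E'|\le|\partial E|$. By (a), $E'$ is lighter than $E$
unless $E'=E$. Hence $E'=E$, and the link of every vertex of color
$\gamma$ is a $\gamma$-free segment. This holds for each color
$\gamma$.

Let $U$ be the set of vertices occurring in $\link{E}{n}$. For $u\in U$,
the link of $u$ has a member containing $n$, and every subset of
$[n-1]$ precedes that member. Thus
\begin{equation}\label{full}
\text{every member of $P_k(n-1)$ that meets $U$ belongs to $E$.}
\end{equation}

\smallskip
\textit{Step 3: $P_{k-1}(n-1)\subseteq\partial E$.}
Suppose that $S\in P_{k-1}(n-1)$ is not in $\partial E$. Every color
occurring in $U$ occurs in $S$, since otherwise \eqref{full} would give
$S+u\in E$ for some $u\in U$. Fix $A\in E$ containing $n$. As
$A-n\subseteq U$ has $k-1$ colors, $S$ and $A-n$ have exactly the same
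colors. In particular, $S$ avoids the color of $n$. Since $S\ne A-n$,
some color occurs twice in $[n-1]$, so $q=\lfloor(n-1)/r\rfloor\ge1$.

Let $y_1,\dots,y_q$ be the integers in $[n-1]$ with the color of $n$.
The sets $S+y_j$ belong to $P_k(n-1)$ but not to $E$, so
$S\cap U=\emptyset$ by \eqref{full}. Moreover, $S$ is the only
$(k-1)$-subset of $S+y_j$ outside $\partial E$. Indeed, if $s\in S$ and
$u\in A-n$ has the color of $s$, then $S-s+y_j+u\in E$ by \eqref{full}.

Now fix $s\in S$, let $u\in A-n$ have the color of $s$, and put
$T=A-u$. Every member of $E$ containing $T$ has the form $T+x$ with
$x\in U$. The color of $x$ occurs in $S$ but not in $T$, so it is the
color of $s$. There are at most $q+1$ integers of this color in
$[n-1]$, and one of them, $s$, is not in $U$. So the number $t$ of
members of $E$ containing $T$ satisfies $1\le t\le q$.

Replace these $t$ members by $S+y_1,\dots,S+y_t$. The shadow loses $T$
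and gains only $S$. The weight drops, because sets containing $n$ have
been replaced by subsets of $[n-1]$. This contradicts the choice of
$E$.

\smallskip
\textit{Step 4: conclusion.}
Let $\gamma$ be the color of $n$ and let $J=\link{E}{n}$, which is a
$\gamma$-free segment by Step 2. By (b) and the inductive hypothesis
applied to $J$, the shadow $\partial J$ lies in the $\gamma$-free
segment with $|\partial J|$ members, and so equals it. By Step 3 and
(c), both
$$\overline E=P_k(n-1)\cup(n*J)\qquad\text{and}\qquad
\partial\overline E=\partial E=P_{k-1}(n-1)\cup(n*\partial J)$$
are segments. The first contains $E$, so it has at least $|F|$ members.
The second has at most $|\partial F|$ members. Hence
$\partial I^r_k(|F|)\subseteq\partial\overline E\subseteq
I^r_{k-1}(|\partial F|)$.
\end{proof}

It remains to put the segments together.

\begin{theorem}\label{general}
Let $r\ge1$, and let $C$ be a simplicial complex whose graph has no
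$(r+1)$-clique. Then
$$C'=\bigcup_{k=0}^r I^r_k(c_k(C))$$
is an $r$-colorable simplicial complex with the same face vector as
$C$.
\end{theorem}

\begin{proof}
For $1\le k\le r$, the $k$-faces of $C$ are cliques of its graph, and
their shadow has at most $c_{k-1}(C)$ members. Lemma~\ref{shadow} and
(a) give $\partial I^r_k(c_k(C))\subseteq I^r_{k-1}(c_{k-1}(C))$, so
$C'$ is closed under taking subsets. Its faces are permissible, so it
is $r$-colorable. It has the face vector of $C$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be a flag complex whose largest face has $r$ vertices. We may
assume $r\ge1$, since $\{\emptyset\}$ is balanced. As $C$ is flag, its
graph has no $(r+1)$-clique. The complex $C'$ of Theorem~\ref{general}
has the same face vector as $C$, so its largest face also has $r$
vertices. Being $r$-colorable, it is balanced.
\end{proof}

\end{document}
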